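\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\title[The topological pigeonhole principle]{A short proof of the topological pigeonhole principle for ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\newcommand{\ns}{\mathbin{\#}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}

\begin{abstract}
Hilton computed, for each sequence $(\alpha_i)_{i\in\kappa}$ of ordinals, the least ordinal $\zeta$ satisfying $\zeta\rightarrow(top\,\alpha_i)^1_{i\in\kappa}$, apart from one family of sequences for which he showed that the value is independent of $\ZFC$. We give a shorter proof of his theorem. The main case is deduced from a single inequality: the Cantor--Bendixson rank of a point is at most the natural sum of the ranks of the colour classes at that point. The partition theorem of Weiss, on which the original proof rests, is not needed.
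\end{abstract}

\maketitle

\section{Introduction}

The pigeonhole principle says that a large set cannot be split into a few small pieces. For ordinals, with size measured by order type, its exact form was found by Milner and Rado \cite{milnerrado}. One may instead give each ordinal its order topology and measure a piece by the ordinals that embed in it as subspaces. The problem is then to find the least $\zeta$ such that, however $\zeta$ is split into pieces $X_i$ $(i\in\kappa)$, some $X_i$ has a subspace homeomorphic to a prescribed ordinal $\alpha_i$.

The early results on this problem, surveyed in \cite{weiss}, include the following.
\begin{enumerate}
\item Every stationary subset of $\omega_1$ contains every countable ordinal as a subspace (Friedman \cite{friedman}).
\item When a countable power of $\omega$ is split in two, the terms of its exponent can be shared between the pieces so that each piece contains the corresponding power of $\omega$ (Weiss; see \cite[Theorem 2.3]{baumgartner}).
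\item If $V=L$, every ordinal splits into two pieces neither of which contains a copy of $\omega_1$ (Prikry and Solovay \cite{prikrysolovay}). Relative to a Mahlo cardinal, it is consistent that $\omega_2$ has no such splitting (Shelah \cite{shelah}).
\end{enumerate}

The complete solution, Theorem \ref{principle} below, is due to Hilton \cite{hilton}; see also \cite{thesis}, and \cite{caicedohilton} for a variant deduced from it. We know of no other proof. The hardest case is that of finitely many countable ordinals. Hilton builds up to it from Weiss's theorem through five successive theorems, the last of which reopens Weiss's proof in order to control several homogeneous sets at once.

We work with ranks instead of homogeneous sets. For a set $X$ of ordinals and an ordinal $x$, \emph{which need not belong to $X$}, let $\rho_X(x)$ be the least $\gamma$ such that the $\gamma$th Cantor--Bendixson derivative of $X$ does not accumulate at $x$. Write $\CB(x)$ for the usual Cantor--Bendixson rank of $x$, and $\#$ for the natural sum.

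\begin{theorem}\label{inequality}
If an ordinal $\zeta$ is the union of finitely many sets $X_0,\dots,X_{k-1}$, then
\[\CB(x)\leq\rho_{X_0}(x)\ns\cdots\ns\rho_{X_{k-1}}(x)\qquad\text{for all }x\leq\zeta.\]
\end{theorem}

The proof takes a few lines. Each positive relation for finitely many countable ordinals comes from applying it at finitely many points, and each negative relation comes from a single family of colourings. The same arguments cover finite sequences with one term above $\omega_1$. We also have no need of the theory of order-reinforcing ordinals, or of Milner and Rado's evaluation of their sum.

Several ingredients are old. Natural sums are a classical means of computing Cantor--Bendixson ranks, as in Telg\'arsky's formula for products \cite{telgarsky}, and we claim no originality for using them to bound the height of a union. What matters here is the pointwise form of Theorem \ref{inequality}, which gives information at $x$ about every colour, and not only the colour of $x$. The passage from ranks to subspaces in Lemma \ref{embedding} is a standard induction in the manner of Mazurkiewicz and Sierpi\'nski \cite{ms}; compare \cite{komjathweiss,plewik}. The colourings that give the negative relations are Hilton's, and outside Section \ref{finitesection} we follow the outline of his arguments, with some shortcuts.

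Beyond textbook facts about ordinals and stationary sets, we quote only the results of Prikry--Solovay, Shelah and Silver listed in Theorem \ref{quoted}. They are used, as in \cite{hilton}, for the consistency statements, and we do not simplify their proofs. Everything else is proved in full.

\section{Preliminaries}

\subsection{Partition relation notation}

\begin{notation}
Arithmetic is ordinal arithmetic, $\kappa^+$ is the least cardinal above $\kappa$, and $\otp X$ is the order type of $X$. Sets of ordinals carry the subspace topology. A \emph{copy} of $\alpha$ is a set of ordinals homeomorphic to $\alpha$.
\end{notation}

\begin{definition}
Fix a cardinal $\kappa$ and ordinals $\alpha_i$ $(i\in\kappa)$. A \emph{colouring} of an ordinal $\zeta$ is a partition of $\zeta$ into possibly empty classes $X_i$ $(i\in\kappa)$. It is \emph{bad} if for no $i$ does $X_i$ contain a copy of $\alpha_i$. The relation $\zeta\rightarrow(top\,\alpha_i)^1_{i\in\kappa}$ asserts that $\zeta$ has no bad colouring. The least such $\zeta$ is denoted by $P^{top}(\alpha_i)_{i\in\kappa}$, or just by $P$, and $P=\infty$ if there is none.
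\end{definition}

A bad colouring restricts to a bad colouring of any smaller ordinal. When all the $\alpha_i$ equal $\alpha$, the relation is written $\zeta\rightarrow(top\,\alpha)^1_\kappa$.

\subsection{Copies of ordinals}\label{copiessection}

Let $\acc X$ be the set of limit ordinals $x$ with $\sup(X\cap x)=x$. Call $X$ \emph{internally closed} if it contains every point of $\acc X$ below $\sup X$. Such a set is a copy of its order type.

Let $\gamma>0$ and $0<n<\omega$. Cutting at the multiples of $\omega^\gamma$ shows that $\omega^\gamma\cdot n+1$ is the topological sum of $n$ copies of $\omega^\gamma+1$, and that $\omega^\gamma\cdot(n+1)$ is the sum of these and one copy of $\omega^\gamma$. Moreover, as noted in \cite{hilton},
\begin{equation}\label{absorb}
\omega^\gamma\cdot n+1\text{ contains a copy of every ordinal less than }\omega^\gamma\cdot(n+1).
\end{equation}
Indeed, for $\eta<\omega^\gamma$, exchanging the two clopen summands of $(\omega^\gamma\cdot n+1)+(\eta+1)$ turns it into $(\eta+1)+(\omega^\gamma\cdot n+1)=\omega^\gamma\cdot n+1$.

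\subsection{The rank of a set at a point}

The Cantor--Bendixson derivatives of a set $X$ of ordinals are given by the recursion
\[X^{(\gamma)}=X\cap\bigcap_{\eta<\gamma}\acc X^{(\eta)}.\]
They decrease with $\gamma$ and are eventually empty. They are preserved by homeomorphisms, and $Z\subseteq X$ implies $Z^{(\gamma)}\subseteq X^{(\gamma)}$.

\begin{definition}
For any ordinal $x$, let $\rho_X(x)$ be the least $\gamma$ with $x\notin\acc X^{(\gamma)}$. When a colouring is given we abbreviate $\rho_{X_i}$ to $\rho_i$.
\end{definition}

Thus $X^{(\gamma)}=\{x\in X:\rho_X(x)\geq\gamma\}$. Say that a statement holds for $y$ \emph{near} $x$ if it holds throughout some interval $(z,x)$ with $z<x$; we count this as true when $x$ is not a limit ordinal. The definition gives
\begin{equation}\label{recursion}
\rho_X(x)\leq\gamma\iff\rho_X(y)<\gamma\text{ for all $y\in X$ near }x.
\end{equation}
An interval $(z,x)$ that misses $X^{(\gamma)}$ also misses $\acc X^{(\gamma)}$, so
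\begin{equation}\label{semicontinuity}
\rho_X(y)\leq\rho_X(x)\text{ for all $y$ near $x$, with strict inequality if }y\in X.
\end{equation}

Let $\CB(x)$ be the last exponent in the Cantor normal form of $x$, with $\CB(0)=0$. It is standard that $\rho_\zeta(x)=\CB(x)$ for $x\leq\zeta$. So for $\gamma>0$, the set $\zeta^{(\gamma)}$ consists of the non-zero multiples of $\omega^\gamma$ below $\zeta$.

The \emph{natural sum} $\gamma_0\ns\cdots\ns\gamma_{k-1}$ is formed by writing each $\gamma_i$ as a non-increasing sum of powers of $\omega$ and merging all these terms into one non-increasing sum. The operation is commutative, associative and strictly increasing in each argument.

\begin{proof}[Proof of Theorem \ref{inequality}]
Let $f(x)=\rho_0(x)\ns\cdots\ns\rho_{k-1}(x)$, and argue by induction on $x$. For $y$ near $x$, \eqref{semicontinuity} gives $\rho_i(y)\leq\rho_i(x)$ for all $i$, with strict inequality for an $i$ such that $y\in X_i$. Hence $\CB(y)\leq f(y)<f(x)$ for all $y$ near $x$. By \eqref{recursion} for the set $\zeta$, we get $\CB(x)\leq f(x)$.
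\end{proof}

The next two lemmas turn ranks into copies of ordinals.

\begin{lemma}\label{embedding}
Suppose that no point of $X\cup\{x\}$ has uncountable cofinality, that $\gamma$ is countable, and that $0<\gamma\leq\rho_X(x)$. Then for each $z<x$, the set $X\cap(z,x)$ has an internally closed subset of order type $\omega^\gamma$ with supremum $x$.
\end{lemma}

\begin{proof}
Use induction on $\gamma$, noting that $\cf x=\omega$. If $\gamma=1$, take an increasing sequence in $X\cap(z,x)$ converging to $x$. If $\gamma>1$, choose $0<\gamma_n<\gamma$ with $\sum_{n\in\omega}(\omega^{\gamma_n}+1)=\omega^\gamma$: let every $\gamma_n$ be the predecessor of $\gamma$ if there is one, and let the $\gamma_n$ increase to $\gamma$ otherwise. Since $x\in\acc X^{(\gamma_n)}$ for all $n$, there are $z=x_0<x_1<\cdots$ converging to $x$ with $x_{n+1}\in X^{(\gamma_n)}$. By the inductive hypothesis, $X\cap(x_n,x_{n+1}]$ has a closed subset of order type $\omega^{\gamma_n}+1$. The union of these sets is as required.
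\end{proof}

\begin{lemma}\label{counting}
Let $X\subseteq\zeta$, where one of $\zeta$ being countable, $X$ being finite, or $\zeta\setminus X$ being finite holds. Let $\gamma>0$, $n\in\omega$ and $T=\{x\leq\zeta:\rho_X(x)\geq\gamma\}$.
\begin{enumerate}
\item If $|T\cap X|\geq n\geq1$, then $X$ contains a copy of $\omega^\gamma\cdot n+1$.
\item If $|T\cap X|\geq n$ and $|T|\geq n+1$, then $X$ contains a copy of $\omega^\gamma\cdot(n+1)$. In particular, if $T\neq\emptyset$ then $X$ contains a copy of $\omega^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in T$ and $z<x$, so that $\gamma\leq\CB(x)$. We claim that $X\cap(z,x]$ contains a copy of $\omega^\gamma$, and a copy of $\omega^\gamma+1$ if $x\in X$. For countable $\zeta$ this follows from Lemma \ref{embedding}. If $X$ is finite then $T$ is empty. If $\zeta\setminus X$ is finite, increase $z$ so that $(z,x)\subseteq X$. As $x$ is a multiple of $\omega^\gamma$ we have $z+\omega^\gamma\leq x$, and the intervals $(z,z+\omega^\gamma)$ and $(z,z+\omega^\gamma]$ prove the claim.

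Now choose $n$ points of $T\cap X$, and for (2) one further point of $T$. Put them in pairwise disjoint clopen intervals $(z,x]$ and take the union of the copies given by the claim. This is the topological sum described in Section \ref{copiessection}.
\end{proof}

\subsection{The Milner--Rado sum}

We record the familiar way of realising a natural sum by a partition.

\begin{lemma}\label{shuffle}
Let $\gamma=\gamma_0\ns\cdots\ns\gamma_{k-1}$. Then $\gamma$ can be partitioned into sets $Y_i$ of order type $\gamma_i$ such that
\[\nu=\otp(Y_0\cap\nu)\ns\cdots\ns\otp(Y_{k-1}\cap\nu)\qquad\text{for all }\nu\leq\gamma.\]
If $\gamma_s>0$ and $\CB(\gamma_s)\leq\CB(\gamma_i)$ for all $i$, we may also require $Y_s$ to include a non-empty final segment of $\gamma$.
\end{lemma}

\begin{proof}
Write $\gamma=\omega^{e_1}+\cdots+\omega^{e_n}$ with $e_1\geq\cdots\geq e_n$. Cut $\gamma$ into consecutive blocks of these lengths, and let $Y_i$ be the union of the blocks whose terms come from $\gamma_i$. If $\nu$ lies in the $j$th block, then $\nu=\omega^{e_1}+\cdots+\omega^{e_{j-1}}+\nu'$ with $\nu'<\omega^{e_j}$, so the terms of $\nu$ are exactly those of the ordinals $\otp(Y_i\cap\nu)$ merged together. Under the extra hypothesis $e_n=\CB(\gamma_s)$, so the last block can be given to $Y_s$.
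\end{proof}

\begin{definition}
The \emph{Milner--Rado sum} $\beta_0\odot\cdots\odot\beta_{k-1}$ is the least ordinal not expressible as $\gamma_0\ns\cdots\ns\gamma_{k-1}$ with $\gamma_i<\beta_i$ for all $i$.
\end{definition}

By Lemma \ref{shuffle}, the ordinals that are so expressible form an initial segment. Therefore, as Milner and Rado observed,
\begin{equation}\label{mr}
\gamma<\beta_0\odot\cdots\odot\beta_{k-1}\iff\gamma=\gamma_0\ns\cdots\ns\gamma_{k-1}\text{ for some }\gamma_i<\beta_i.
\end{equation}

\subsection{A simple example}

To show these tools at work we recover Weiss's theorem, for any finite number of colours. It is not used later.

\begin{proposition}
Let $0<\gamma<\omega_1$ and $\omega^\gamma=X_0\cup\cdots\cup X_{k-1}$. Then we can write $\gamma=\gamma_0\ns\cdots\ns\gamma_{k-1}$ so that $X_i$ contains a cofinal copy of $\omega^{\gamma_i}$ whenever $\gamma_i>0$.
\end{proposition}

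\begin{proof}
By Theorem \ref{inequality} at $x=\omega^\gamma$ and Lemma \ref{shuffle}, $\gamma$ is a natural sum of ordinals $\gamma_i\leq\rho_i(x)$. Apply Lemma \ref{embedding}.
\end{proof}

\section{Statement of the principle}

A term equal to $0$ makes $P=0$, terms equal to $1$ can be deleted, and the empty sequence has $P=1$. The remaining sequences are covered by the following theorem, in which the cases are arranged as in \cite[Theorem 3.1]{hilton}.

\begin{theorem}[Hilton]\label{principle}
Let $\kappa\geq1$ be a cardinal, let $\alpha_i\geq2$ for $i\in\kappa$, and let $P=P^{top}(\alpha_i)_{i\in\kappa}$.
\begin{enumerate}
\item If $\alpha_r>\omega_1$ and $\alpha_s>\omega$ for some $r\neq s$, then $P=\infty$.
\item Suppose that $\alpha_r>\omega_1$ and that $\alpha_i\leq\omega$ for all $i\neq r$.
\begin{enumerate}
\item Let $\kappa$ be infinite.
\begin{enumerate}
\item If $\alpha_r$ is not a power of $\omega$, then $P=\alpha_r\cdot\kappa^+$.
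\item Let $\alpha_r=\omega^\beta$.
\begin{enumerate}
\item If $\cf\alpha_r>\kappa$, then $P=\alpha_r$.
\item If $\omega<\cf\alpha_r\leq\kappa$, then $P=\alpha_r\cdot\kappa^+$.
\item If $\cf\alpha_r=\omega$, write $\beta=\gamma+\omega^\delta$; necessarily $\delta\neq\kappa^+$. Then $P=\alpha_r\cdot\kappa^+$ if $\delta<\kappa^+$, and $P=\alpha_r$ if $\delta>\kappa^+$.
\end{enumerate}
\end{enumerate}
\item Let $\kappa$ be finite, with $\alpha_s=\omega$ for some $s$. Then $P=\alpha_r$ if $\alpha_r$ is a power of $\omega$, and $P=\alpha_r\cdot\omega$ otherwise.
\item Let $\kappa$ be finite, with $\alpha_i$ finite for all $i\neq r$.
\begin{enumerate}
\item If $\alpha_r$ is a power of $\omega$, then $P=\alpha_r$.
\item Otherwise let $\omega^\beta\cdot m<\alpha_r\leq\omega^\beta\cdot(m+1)$ with $0<m<\omega$. If $\kappa=1$ and $\alpha_r=\omega^\beta\cdot(m+1)$, then $P=\alpha_r$. If not, then
\[P=\omega^\beta\cdot\Bigl(\sum_{i\neq r}(\alpha_i-1)+m\Bigr)+1.\]
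\end{enumerate}
\end{enumerate}
\item Suppose that $\alpha_i\leq\omega_1$ for all $i$, with equality at least twice. Then $P\geq\max\{\omega_2,\kappa^+\}$. If $\ZFC$ is consistent, it is consistent that $P=\infty$ for all such $\kappa$ and $(\alpha_i)_{i\in\kappa}$. If a supercompact cardinal is consistent with $\ZFC$, it is consistent that $P=\max\{\omega_2,\kappa^+\}$ for all such $\kappa$ and $(\alpha_i)_{i\in\kappa}$. The relation $\omega_2\rightarrow(top\,\omega_1)^1_2$ is equiconsistent over $\ZFC$ with the existence of a Mahlo cardinal.
\item If $\alpha_r=\omega_1$ and $\alpha_i<\omega_1$ for all $i\neq r$, then $P=\max\{\omega_1,\kappa^+\}$.
\item If $\kappa$ is infinite and every $\alpha_i$ is countable, then $P=\kappa^+$.
\item Suppose that $\kappa$ is finite and every $\alpha_i$ is countable.
\begin{enumerate}
\item If every $\alpha_i$ is finite, then $P=\sum_i(\alpha_i-1)+1$.
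\item If some $\alpha_r$ is a power of $\omega$, then $P=\omega^{\beta_0\odot\cdots\odot\beta_{\kappa-1}}$, where $\beta_i$ is least with $\alpha_i\leq\omega^{\beta_i}$.
\item Suppose that some $\alpha_i$ is infinite and none is a power of $\omega$. For finite $\alpha_i$ put $\beta_i=0$ and $m_i=\alpha_i$. For infinite $\alpha_i$ define $\beta_i>0$ and $0<m_i<\omega$ by $\omega^{\beta_i}\cdot m_i<\alpha_i\leq\omega^{\beta_i}\cdot(m_i+1)$. Let
\[\beta=\beta_0\ns\cdots\ns\beta_{\kappa-1},\qquad m=\sum_i(m_i-1)+1.\]
Call $s\in\kappa$ \emph{exceptional} if $\alpha_s=\omega^{\beta_s}\cdot(m_s+1)$ and, for all $i\neq s$, we have $m_i=1$ and $\CB(\beta_s)\leq\CB(\beta_i)$.
\begin{enumerate}
\item If some $s$ is exceptional, then $m=m_s$ and $P=\omega^\beta\cdot(m+1)$.
\item If none is, then $P=\omega^\beta\cdot m+1$.
\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{theorem}

We have made one small correction. In case 2(c), the arXiv version of \cite{hilton} gives $P=\alpha_r$ whenever $\kappa=1$. This fails for $\alpha_r=\omega_1+2$, which is homeomorphic to $\omega_1+1$. The statement above has the correct value.

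Section \ref{finitesection} treats cases 6, 2(b) and 2(c) together. Cases 4 and 5 are in Section \ref{stationarysection}, case 3 is in Section \ref{independencesection}, and cases 1 and 2(a) are in Section \ref{largesection}. The pieces are assembled in Section \ref{finalsection}.

\section{Proof of the principle}

\subsection{Finite sequences of ordinals}\label{finitesection}

In this section $\kappa$ is finite, and we assume that
\begin{equation}\tag{$*$}\label{standing}
\text{every $\alpha_i$ is countable, or $\alpha_i\leq\omega$ for all but one $i$.}
\end{equation}
Then Lemma \ref{counting} applies to every class of every bad colouring that we shall analyse. Under the first alternative the ordinal being coloured will be countable. Under the second, all but one of the classes are finite, because the first $\omega$ elements of an infinite set of ordinals form a copy of $\omega$; the remaining class is therefore cofinite.

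All the negative relations come from the following colourings.

\begin{lemma}\label{colouring}
Let $\gamma=\gamma_0\ns\cdots\ns\gamma_{\kappa-1}$, take sets $Y_i$ as in Lemma \ref{shuffle}, and let $\zeta<\omega^{\gamma+1}$. Call the finitely many $x\leq\zeta$ with $\CB(x)=\gamma$ \emph{top points}. Colour the top points in $\zeta$ arbitrarily, and put any other $x\in\zeta$ into $X_i$ when $\CB(x)\in Y_i$. Then for each $i$:
\begin{enumerate}
\item $\rho_i(x)\leq\otp(Y_i\cap\CB(x))$ for all $x\leq\zeta$;
\item $X_i^{(\gamma_i)}$ contains only top points.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $x$. For $y\in X_i$ near $x$ we have $\CB(y)<\CB(x)\leq\gamma$, so $\CB(y)\in Y_i$ and
\[\rho_i(y)\leq\otp(Y_i\cap\CB(y))<\otp(Y_i\cap\CB(x)).\]
Now apply \eqref{recursion}. For (2), if $x\in X_i$ is not a top point then $\CB(x)\in Y_i$, so (1) gives $\rho_i(x)<\gamma_i$.
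\end{proof}

\begin{theorem}\label{powers}
The formula of case 6(b) holds for all finite sequences satisfying \eqref{standing} in which some $\alpha_r$ is a power of $\omega$.
\end{theorem}

\begin{proof}
Let $\mu=\beta_0\odot\cdots\odot\beta_{\kappa-1}$. Each $\beta_i$ is positive, and $0<\mu\leq\beta_0\ns\cdots\ns\beta_{\kappa-1}$.

In a bad colouring of $\omega^\mu$, Lemma \ref{counting}(2) forces $\rho_i(\omega^\mu)<\beta_i$ for all $i$. By \eqref{mr} the natural sum of these ranks is less than $\mu=\CB(\omega^\mu)$, contradicting Theorem \ref{inequality}. So $P\leq\omega^\mu$.

Given $\zeta<\omega^\mu$, choose $\gamma<\mu$ with $\zeta<\omega^{\gamma+1}$, and write $\gamma=\gamma_0\ns\cdots\ns\gamma_{\kappa-1}$ with $\gamma_i<\beta_i$. Use Lemma \ref{colouring}, giving the top points colour $r$. Then $X_r^{(\gamma_r)}$ is finite, while $\alpha_r^{(\gamma_r)}$ is infinite because $\alpha_r=\omega^{\beta_r}$. For $i\neq r$ the set $X_i^{(\gamma_i)}$ is empty, while $\omega^{\gamma_i}\in\alpha_i^{(\gamma_i)}$ by the minimality of $\beta_i$. So the colouring is bad.
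\end{proof}

\begin{theorem}\label{nonpowers}
The formulae of case 6(c) hold for all finite sequences satisfying \eqref{standing} in which some term is infinite and none is a power of $\omega$.
\end{theorem}

\begin{proof}
Note that $\beta>0$, that $\alpha_i<\omega^{\beta_i+1}$, and that $\alpha_i^{(\beta_i)}$ has exactly $m_i$ points. We use Lemma \ref{colouring} with $\gamma_i=\beta_i$, so the top points are those of rank $\beta$. The theorem follows from three claims.

\smallskip
\emph{Claim 1. The ordinal $\omega^\beta\cdot m$ has a bad colouring.}

It contains $m-1=\sum_i(m_i-1)$ top points. Give colour $i$ to $m_i-1$ of them. Then $|X_i^{(\beta_i)}|<m_i$ for all $i$ by Lemma \ref{colouring}(2), so the colouring is bad.

\smallskip
\emph{Claim 2. If $\zeta\in\{\omega^\beta\cdot m+1,\ \omega^\beta\cdot(m+1)\}$ has a bad colouring, then $\zeta=\omega^\beta\cdot m+1$ and some index is exceptional.}

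By Lemma \ref{counting}(2), $\rho_i(x)\leq\beta_i$ for all $i$ and all $x\leq\zeta$. Since the natural sum is strictly increasing, Theorem \ref{inequality} yields
\begin{equation}\label{tight}
\rho_i(x)=\beta_i\quad\text{for every $i$ and every top point }x\leq\zeta.
\end{equation}
Some class $X_s$ contains $m_s$ of the $m$ top points $\omega^\beta,\dots,\omega^\beta\cdot m$. As the colouring is bad, $\alpha_s\neq m_s$, so $\beta_s>0$. By Lemma \ref{counting}(1) and \eqref{absorb}, $X_s$ contains a copy of every ordinal below $\omega^{\beta_s}\cdot(m_s+1)$. Hence $\alpha_s=\omega^{\beta_s}\cdot(m_s+1)$, and Lemma \ref{counting}(2) shows that
\begin{equation}\label{only}
\rho_s(x)<\beta_s\quad\text{for all $x\leq\zeta$ other than these $m_s$ points.}
\end{equation}
By \eqref{tight} and \eqref{only} there are only $m_s$ top points $x\leq\zeta$. As $m_s\leq m$, it follows that $\zeta=\omega^\beta\cdot m+1$ and $m_s=m$. Thus for $i\neq s$ we have $m_i=1$, and so $\beta_i>0$ because $\alpha_i\geq2$.

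Let $e=\min_i\CB(\beta_i)=\CB(\beta)$, and remove the last term of $\beta$ to write $\beta=\nu\ns\omega^e$. The point $x=\omega^\nu$ is not a top point, so $\rho_s(x)<\beta_s$. Suppose that $\CB(\beta_s)>e$. Then $\beta_s$ is a multiple of $\omega^{e+1}$, so even $\rho_s(x)\ns\omega^e<\beta_s$. Theorem \ref{inequality} now gives
\[\beta=\CB(x)\ns\omega^e\leq\rho_0(x)\ns\cdots\ns\rho_{\kappa-1}(x)\ns\omega^e<\beta_0\ns\cdots\ns\beta_{\kappa-1}=\beta,\]
which is absurd. So $\CB(\beta_s)=e$, and $s$ is exceptional.

\smallskip
\emph{Claim 3. If $s$ is exceptional and $\omega^\beta\cdot m<\zeta<\omega^\beta\cdot(m+1)$, then $\zeta$ has a bad colouring.}

Here $\beta_s>0$ and $m_s=m$. Use Lemma \ref{colouring} with $Y_s$ including a final segment of $\beta$, and give all $m$ top points colour $s$. For $i\neq s$ we have $X_i^{(\beta_i)}=\emptyset$, so $X_i$ contains no copy of $\alpha_i$. By Lemma \ref{colouring}(1) and the choice of $Y_s$, we have $\rho_s(x)<\beta_s$ for every $x\leq\zeta$ that is not a top point.

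Suppose that $W\subseteq X_s$ is a copy of $\omega^{\beta_s}\cdot(m+1)$. Then $W^{(\beta_s)}$ has $m$ points, so it is the set of all top points. The last summand of $W$ is a copy $Z$ of $\omega^{\beta_s}$ that is closed in $W$ and misses $W^{(\beta_s)}$. Hence $\acc Z$ contains no top point. For $\eta<\beta_s$ the set $Z^{(\eta)}$ is infinite, so the sets $\acc Z^{(\eta)}$ form a decreasing chain of non-empty closed subsets of the compact space $\zeta+1$. A point $x$ common to them all is not a top point, yet $\rho_s(x)\geq\rho_Z(x)\geq\beta_s$. This contradiction shows that the colouring is bad.
\end{proof}

\subsection{Arbitrary sequences of ordinals at most \texorpdfstring{$\omega_1$}{omega\_1}}\label{stationarysection}

For an uncountable regular cardinal $\lambda$, let $E^\lambda_\omega$ be the stationary set of ordinals below $\lambda$ of cofinality $\omega$. Lemma \ref{embedding} supplies the form of Friedman's theorem that we need; for $\lambda=\omega_1$, compare \cite{plewik}.

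\begin{theorem}\label{stationary}
In cases 4 and 5, $P=\max\{\omega_1,\kappa^+\}$.
\end{theorem}

\begin{proof}
Call this cardinal $\lambda$. An ordinal below $\kappa^+$ can be coloured injectively, which is bad. If $\kappa$ is finite then we are in case 4, and the constant colouring $r$ is bad on any countable ordinal. So $P\geq\lambda$.

Suppose that $\lambda$ has a bad colouring, and that $S=X_i\cap E^\lambda_\omega$ is stationary for some $i$ with $\alpha_i$ countable. By induction $S^{(\gamma)}$ is stationary for every countable $\gamma$, being the intersection of $S$ with the countably many clubs $\lambda\cap\acc S^{(\eta)}$, $\eta<\gamma$. Taking $\gamma$ with $\alpha_i\leq\omega^\gamma$ and any $x\in S^{(\gamma)}$, Lemma \ref{embedding} gives a copy of $\alpha_i$ in $S$, a contradiction.

Since $\kappa<\lambda$, there is therefore a club $C\subseteq\lambda$ such that $C\cap E^\lambda_\omega$ misses every $X_i$ with $\alpha_i$ countable. The first $\omega_1$ points of $\acc C$ lie in $C\cap E^\lambda_\omega$ and form a copy of $\omega_1$. In case 5 they have no colour, and in case 4 they all have colour $r$. Both are impossible.
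\end{proof}

\subsection{Independence results}\label{independencesection}

The next lemma is used both here and in Section \ref{largesection}.

\begin{lemma}\label{club}
Let $\cf\alpha>\omega$, and let $X\subseteq\zeta$ be a copy of $\alpha$. Then $X$ includes a club subset of some $p\leq\zeta$ with $\cf p=\cf\alpha$ and $\CB(p)\geq\CB(\alpha)$.
\end{lemma}

\begin{proof}
Let $h:\alpha\to X$ be a homeomorphism, and let $p\leq\zeta$ be least such that $h^{-1}[0,p]$ is unbounded in $\alpha$. This set is clopen and any two clubs in $\alpha$ meet, so its complement is bounded. As $h$ is injective, $h<p$ on some non-empty final segment $F$ of $\alpha$. For each $q<p$ the set $h^{-1}[0,q]$ is bounded. Thus $h(x)$ tends to $p$ from below as $x$ tends to $\alpha$, and setting $h(\alpha)=p$ extends $h$ continuously. The image of the compact set $F\cup\{\alpha\}$ is closed, so $h[F]$ is club in $p$.

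Cofinal subsets of $F$ have cofinal images in $p$, and $F$ is covered by $\cf p$ bounded sets $h^{-1}[0,q]$. Hence $\cf p=\cf\alpha$. Finally, for $\eta<\CB(\alpha)$ the set $\alpha^{(\eta)}$ is cofinal in $\alpha$ and is mapped into $\zeta^{(\eta)}$, so $p\in\acc\zeta^{(\eta)}$. Hence $\CB(p)\geq\CB(\alpha)$.
\end{proof}

The following is known \cite[Theorem 2.8]{weiss}.

\begin{proposition}\label{belowomega2}
No $\zeta<\omega_2$ satisfies $\zeta\rightarrow(top\,\omega_1)^1_2$.
\end{proposition}

\begin{proof}
List the ordinals $p\leq\zeta$ of cofinality $\omega_1$ in a sequence of length at most $\omega_1$, and choose clubs $C_p\subseteq p$ of order type $\omega_1$. Any two of these have countable intersection. So by deleting a countable initial segment of each, we can make each one disjoint from those earlier in the list. Split each $C_p$ into two sets stationary in $p$, colour these $0$ and $1$, and colour the rest of $\zeta$ arbitrarily. No club in any such $p$ is monochromatic, so by Lemma \ref{club} no copy of $\omega_1$ is.
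\end{proof}

Following Shelah, let $\mathrm{Fr}^+(\lambda)$ assert that every stationary subset of $E^\lambda_\omega$ has an internally closed subset of order type $\omega_1$. Here are the results that we quote.

\begin{theorem}\label{quoted}
\leavevmode
\begin{enumerate}
\item \textup{(Prikry--Solovay \cite{prikrysolovay}.)} If $V=L$, then no ordinal $\zeta$ satisfies $\zeta\rightarrow(top\,\omega_1)^1_2$.
\item \textup{(Shelah \cite[Chapter XI, Theorem 7.6]{shelah}.)} If a supercompact cardinal is consistent with $\ZFC$, then so is the statement that $\mathrm{Fr}^+(\lambda)$ holds for all regular $\lambda\geq\omega_2$.
\item \textup{(Shelah \cite[Chapter XI, Theorem 7.1]{shelah}.)} If a Mahlo cardinal is consistent with $\ZFC$, then so is $\mathrm{Fr}^+(\omega_2)$.
\item \textup{(Silver; see \cite[Theorem 2.10]{weiss}.)} If $\omega_2\rightarrow(top\,\omega_1)^1_2$, then $\omega_2$ is Mahlo in $L$.
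\end{enumerate}
\end{theorem}

\begin{proposition}\label{independence}
The assertions of case 3 hold.
\end{proposition}

\begin{proof}
Let $\lambda=\max\{\omega_2,\kappa^+\}$, and let $\alpha_r=\alpha_s=\omega_1$ with $r\neq s$. Injective colourings are bad, and so is any colouring with the two colours $r,s$ that has no monochromatic copy of $\omega_1$. So $P\geq\lambda$ by Proposition \ref{belowomega2}, and $P=\infty$ in $L$ by Theorem \ref{quoted}(1).

In any colouring of $\lambda$, some class meets $E^\lambda_\omega$ in a stationary set, since $\kappa<\lambda$. If $\mathrm{Fr}^+(\lambda)$ holds then this class contains a copy of $\omega_1$, so $P=\lambda$. The supercompact statement now follows from Theorem \ref{quoted}(2). Taking $\kappa=2$, the equiconsistency follows from parts (3) and (4).
\end{proof}

\subsection{Sequences including an ordinal larger than \texorpdfstring{$\omega_1$}{omega\_1}}\label{largesection}

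\begin{proposition}\label{infinity}
In case 1, $P=\infty$.
\end{proposition}

\begin{proof}
In any ordinal, give colour $s$ to the points of uncountable cofinality and colour $r$ to the rest. Then $X_r$ is first countable, so it contains no copy of $\omega_1+1$. The limit point of a copy of $\omega+1$ has cofinality $\omega$, so $X_s$ contains no such copy.
\end{proof}

\begin{theorem}\label{lopsided}
In case 2(a), $P$ has the stated value.
\end{theorem}

\begin{proof}
Write $\alpha=\alpha_r$ and $\lambda=\kappa^+$. Say that $A\subseteq\zeta$ \emph{blocks} $\zeta$ if $|A|\leq\kappa$ and $\zeta\setminus A$ contains no copy of $\alpha$. In a bad colouring the classes other than $X_r$ are finite, so their union blocks $\zeta$. Conversely, a blocking set can be coloured injectively with colours other than $r$, and its complement with $r$, to give a bad colouring. So $P$ is the least ordinal that cannot be blocked.

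The ordinal $\alpha\cdot\lambda$ contains $\lambda$ disjoint intervals of order type $\alpha$, so $P\leq\alpha\cdot\lambda$. If $\alpha$ is a power of $\omega$ then $P\geq\alpha$, because by Theorem \ref{powers} with one colour no smaller ordinal contains a copy of $\alpha$. It remains to show, according to the subcase, either that $\alpha$ cannot be blocked or that every $\zeta<\alpha\cdot\lambda$ can.

\smallskip
\emph{Subcase (i), and subcase (ii)(C) with $\delta<\lambda$.}
There is $\gamma$ with $\omega^\gamma<\alpha<\omega^\gamma\cdot\lambda$. In (i), take the leading exponent of $\alpha$. In (ii)(C) the given $\gamma$ works, as $\alpha=\omega^\gamma\cdot\omega^{\omega^\delta}$ and $\omega^{\omega^\delta}<\lambda$. If $\zeta<\alpha\cdot\lambda=\omega^\gamma\cdot\lambda$, then $A=\zeta^{(\gamma)}$ has at most $\kappa$ points. It blocks $\zeta$, since $(\zeta\setminus A)^{(\gamma)}$ is empty and $\alpha^{(\gamma)}$ is not.

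\smallskip
\emph{Subcase (ii)(A).}
A subset of $\alpha$ of size at most $\kappa$ is bounded, and every non-empty final segment of $\alpha$ is a copy of $\alpha$. So $\alpha$ cannot be blocked.

\smallskip
\emph{Subcase (ii)(B).}
If $\zeta<\alpha\cdot\lambda$, then at most $\kappa$ ordinals $p\leq\zeta$ have $\CB(p)\geq\beta$. For each of these with $\cf p=\cf\alpha$, choose a club in $p$ of size $\cf\alpha\leq\kappa$. By Lemma \ref{club}, every copy of $\alpha$ in $\zeta$ meets one of these clubs. So their union blocks $\zeta$.

\smallskip
\emph{Subcase (ii)(C) with $\delta>\lambda$.}
Let $A\subseteq\alpha$ with $|A|\leq\kappa$. Here $\beta$ is a limit ordinal, and for $\eta<\beta$ we have $\eta+\lambda<\beta$, so $\omega^\eta\cdot\lambda=\omega^{\eta+\lambda}<\alpha$. Hence for any $\xi<\alpha$, every non-empty final segment of $\alpha$ contains $\lambda$ disjoint intervals of order type $\xi+1$, and one of them misses $A$. Take $(\xi_n)_{n\in\omega}$ cofinal in $\alpha$, and choose intervals $I_n\subseteq\alpha\setminus A$ of order type $\xi_n+1$, each lying above the one before. Their union is internally closed and has order type $\alpha$. So $A$ does not block $\alpha$.
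\end{proof}

\subsection{Completion of the proof}\label{finalsection}

\begin{proof}[Proof of Theorem \ref{principle}]
Cases 1, 2(a) and 3 are Proposition \ref{infinity}, Theorem \ref{lopsided} and Proposition \ref{independence} respectively, and cases 4 and 5 are Theorem \ref{stationary}. Case 6(a) is the ordinary pigeonhole principle, and cases 6(b) and 6(c) are contained in Theorems \ref{powers} and \ref{nonpowers}.

In cases 2(b) and 2(c)(i), condition \eqref{standing} holds and some term is a power of $\omega$, so Theorem \ref{powers} applies. Since $\beta_i=1$ for $i\neq r$, the Milner--Rado sum is $\beta_r$. Thus $P$ is the least power of $\omega$ that is at least $\alpha_r$. This is $\alpha_r$ if $\alpha_r$ is a power of $\omega$, and $\alpha_r\cdot\omega$ otherwise.

In case 2(c)(ii), Theorem \ref{nonpowers} applies with $\beta_r=\beta$ and $m_r=m$, and with $\beta_i=0$ and $m_i=\alpha_i\geq2$ for $i\neq r$. There is an exceptional index exactly when $\kappa=1$ and $\alpha_r=\omega^\beta\cdot(m+1)$, and the stated values follow.
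\end{proof}

\begin{thebibliography}{99}

\bibitem{baumgartner}
J.~E. Baumgartner, \emph{Partition relations for countable topological spaces}, J. Combin. Theory Ser. A \textbf{43} (1986), 178--195.

\bibitem{caicedohilton}
A.~E. Caicedo and J.~Hilton, \emph{Topological Ramsey numbers and countable ordinals}, in Foundations of Mathematics, Contemp. Math. \textbf{690}, Amer. Math. Soc., 2017; arXiv:1510.00078.

\bibitem{friedman}
H.~Friedman, \emph{On closed sets of ordinals}, Proc. Amer. Math. Soc. \textbf{43} (1974), 190--192.

\bibitem{hilton}
J.~Hilton, \emph{The topological pigeonhole principle for ordinals}, J. Symb. Log. \textbf{81} (2016), 662--686; arXiv:1410.2520.

\bibitem{thesis}
J.~Hilton, \emph{Combinatorics of countable ordinal topologies}, PhD thesis, University of Leeds, 2016.

\bibitem{komjathweiss}
P.~Komj\'ath and W.~Weiss, \emph{Partitioning topological spaces into countably many pieces}, Proc. Amer. Math. Soc. \textbf{101} (1987), 767--770.

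\bibitem{ms}
S.~Mazurkiewicz and W.~Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. \textbf{1} (1920), 17--27.

\bibitem{milnerrado}
E.~C. Milner and R.~Rado, \emph{The pigeon-hole principle for ordinal numbers}, Proc. London Math. Soc. (3) \textbf{15} (1965), 750--768.

\bibitem{plewik}
S.~Plewik and M.~Walczy\'nska, \emph{Embeddable properties of metric $\sigma$-discrete spaces}, arXiv:1504.08130.

\bibitem{prikrysolovay}
K.~Prikry and R.~M. Solovay, \emph{On partitions into stationary sets}, J. Symb. Log. \textbf{40} (1975), 75--80.

\bibitem{shelah}
S.~Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{telgarsky}
R.~Telg\'arsky, \emph{Derivatives of Cartesian product and dispersed spaces}, Colloq. Math. \textbf{19} (1968), 59--66.

\bibitem{weiss}
W.~Weiss, \emph{Partitioning topological spaces}, in Mathematics of Ramsey Theory, Algorithms Combin. \textbf{5}, Springer, 1990, 154--171.

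\end{thebibliography}

\end{document}
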